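\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\MM}{\mathcal M}
\newcommand{\sep}{{\,|\,}}
\DeclareMathOperator{\depth}{depth}
\let\epsilon=\varepsilon

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Cohen-Macaulay and Ulrich ideals by an exchange of rows]
{Cohen-Macaulay and Ulrich ideals of determinantal rings by an exchange of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruns, R\"omer and Wiebe classified the Cohen-Macaulay and Ulrich
ideals of generic determinantal rings by toric deformation. We give an
elementary proof of their theorem, valid over every field. It is an
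induction based on the straightening law and the depth lemma.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $K$ and integers $m,n,r$ with $1\le r<\min\{m,n\}$. We
write $X$ for the generic $m\times n$ matrix and $R=K[X]/I_{r+1}$ for
the ring defined by the vanishing of its minors of size $r+1$. It is a
domain of dimension $d=r(m+n-r)$; see Bruns and Vetter \cite{BV} or
Bruns and Conca \cite[Theorem 1.10]{BC}. The $r$-minors with rows
$1,\dots,r$ generate an ideal $\pp$ of $R$, and those with columns
$1,\dots,r$ generate an ideal $\qq$.

Bruns, R\"omer and Wiebe \cite[Theorem 4.3]{BRW} proved that $\pp^t$ is
a Cohen-Macaulay module exactly for $t\le m-r$, that $\qq^t$ is one
exactly for $t\le n-r$, and that $\pp^{m-r}$ and $\qq^{n-r}$ are Ulrich
ideals. They deform $R$ to a normal semigroup ring, describe its cone,
and recognize the initial ideal of $\pp^t$ as a conic ideal, to which a
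theorem of Bruns and Gubeladze \cite{BG} applies. For the Ulrich
property they compare two determinants, Hodge's formula for the Hilbert
function of a Grassmannian and the formula for the multiplicity of $R$.
A second route to Cohen-Macaulay modules over $R$ uses a
desingularization, vanishing theorems on Grassmannians and duality; see
Weyman \cite[Section 6.5]{W} and Buchweitz, Leuschke and Van den Bergh
\cite[Theorem A]{BLV}. The latter theorem contains the Cohen-Macaulay
property for $t\le\min\{m,n\}-r$.

In this note we prove the whole theorem of Bruns, R\"omer and Wiebe
(Theorem \ref{CMUlrich} below) without any of these tools. The idea is
to replace the rows $1,\dots,r$ by other rows in one factor of a
standard bitableau. This exchange embeds a quotient of $\pp^{t+1}$ into
the corresponding quotient of $\pp^t$. The cokernel is glued from
quotients of $\pp^t$ of the same kind, with row indices larger by at
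most $1$. So one can argue by induction on $t$ as long as the last row
index, which starts at $r$, does not pass $m$. This accounts for the
bound $m-r$. The same exact sequences bound the degree of the Hilbert
series, and the Ulrich property follows without computing either the
multiplicity or the number of generators.

The case $t=0$, which includes the Cohen-Macaulay property of $R$
itself, is proved as well. There we follow the classical argument for
algebras with straightening law of De Concini, Eisenbud and Procesi
\cite{DEP}; see also \cite[Section 5]{BV}. Standard bases of powers of
ideals, and depth bounds derived from them, appear in
\cite[Section 9]{BV} and in Bruns, Simis and Trung \cite{BST}. What we
add to these methods is the exchange in Lemma \ref{exchange} and its use
in Proposition \ref{step}.

\section{Standard bases}

Let $\MM$ be the set of minors
$[a\sep b]=[a_1\dots a_s\sep b_1\dots b_s]$ of size $s\le r$, with rows
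$a_1<\dots<a_s$ and columns $b_1<\dots<b_s$, regarded as elements of
$R$. We include the empty minor, whose value is $1$. The usual partial
order on $\MM$ is
\begin{multline*}
[a_1\dots a_s\sep b_1\dots b_s]\preceq[a'_1\dots a'_v\sep b'_1\dots b'_v]\\
\iff\quad s\ge v\ \text{ and }\ a_j\le a'_j,\ b_j\le b'_j\ \text{ for all }j\le v.
\end{multline*}
Its least element is $\delta_0=[1\dots r\sep1\dots r]$, and its greatest
element is the empty minor. A \emph{bitableau} is a finite product
$\sigma_1\sigma_2\cdots$ of elements of $\MM$, which we pad with empty
minors so that $\sigma_k$ is defined for every $k$. It is
\emph{standard} if $\sigma_1\preceq\sigma_2\preceq\cdots$. We use the
straightening law of Doubilet, Rota and Stein \cite{DRS} in the
following form \cite[1.1, 1.5(a), 1.7]{BC}.

\begin{Theorem}\label{straight}\leavevmode\nopagebreak
\begin{itemize}
\item[(a)] The standard bitableaux are a $K$-basis of $R$.
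\item[(b)] The product of two incomparable minors $\gamma,\delta$ is a
linear combination of standard bitableaux $\epsilon\eta$ with
$\epsilon\preceq\gamma$ and $\epsilon\preceq\delta$, each having the
same row indices as $\gamma\delta$, counted with multiplicity.
\item[(c)] Repeated application of \textup{(b)} turns every bitableau
into a linear combination of standard ones.
\end{itemize}
\end{Theorem}

A \emph{poset ideal} is a subset of $\MM$ that is closed under passing
to smaller elements. An example is the set $\Gamma$ of the generators
$[1\dots r\sep b]$ of $\pp$. The next lemma is a variant of the
description of $\pp^t$ in \cite[Section 9]{BV}, which is the case
$\Omega=\MM$.

\begin{Lemma}\label{basis}
Let $t\ge0$ and let $\Omega$ be a poset ideal. If $t>0$, assume that
membership in $\Omega$ depends only on the rows of a minor. Then the
standard bitableaux with $\sigma_1,\dots,\sigma_t\in\Gamma$ and
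$\sigma_{t+1}\in\Omega$ are a $K$-basis of the ideal $\Omega\pp^t$.
\end{Lemma}

\begin{proof}
Call a bitableau \emph{good} if one can mark $t$ factors belonging to
$\Gamma$ so that some unmarked factor belongs to $\Omega$. The good
bitableaux span $\Omega\pp^t$. A good bitableau stays good when
$\gamma\delta$ is replaced by $\epsilon\eta$ as in \ref{straight}(b). If
neither $\gamma$ nor $\delta$ is marked, this follows from
$\epsilon\preceq\gamma,\delta$. If $\gamma$, say, is marked, then
$\epsilon\in\Gamma$ has the rows of $\gamma$, and so $\eta$ has the rows
of $\delta$; and for $t>0$ goodness depends only on the rows of the
factors.

Hence the good standard bitableaux are a basis. In such a bitableau at
least $t$ factors lie in $\Gamma$. At least $t+1$ lie in $\Omega$, since
for $t>0$ a nonempty $\Omega$ contains $\delta_0$ and therefore
$\Gamma$. As $\Gamma$ and $\Omega$ are poset ideals, they contain the
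first $t$ and the first $t+1$ factors, respectively.
\end{proof}

For $\delta\in\MM$ let $I(\delta)$ be the ideal generated by all
$\gamma\in\MM$ with $\gamma\not\succeq\delta$, and set
$$
M_t(\delta)=\pp^t/I(\delta)\pp^t .
$$
In particular $M_t(\delta_0)=\pp^t$. For $t>0$ we use this module only
when $\delta=[a\sep1\dots r]$, in which case the condition
$\gamma\succeq\delta$ depends only on the rows of $\gamma$. By Lemma
\ref{basis}, both $\pp^t$ and $I(\delta)\pp^t$ are spanned by standard
bitableaux, and $M_t(\delta)$ has a basis consisting of those with
\begin{equation}\label{B}
\sigma_1,\dots,\sigma_t\in\Gamma,\qquad \sigma_{t+1}\succeq\delta .
\end{equation}
We can now exchange rows.

\begin{Lemma}\label{exchange}
Let $\delta=[a\sep1\dots r]$ and $t\ge0$. There is an injective
$R$-linear map $M_{t+1}(\delta)\to M_t(\delta)$ of degree $0$ whose
image is spanned by the basis elements \eqref{B} in which $\sigma_{t+1}$
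has the rows $a$.
\end{Lemma}

\begin{proof}
Over the field of fractions of $R$ the matrix $X$ has rank $r$, and its
first $r$ rows are linearly independent. So the submatrix with rows $a$
is obtained from the first $r$ rows by multiplication with an
$r\times r$ matrix. The determinant $u$ of this matrix satisfies
$$
u\,[1\dots r\sep b]=[a\sep b]\qquad\text{for all }b.
$$
Thus $u\pp\subset R$, and multiplication by $u$ is an $R$-linear map
$\pp^{t+1}\to\pp^t$ of degree $0$. It induces a map
$M_{t+1}(\delta)\to M_t(\delta)$, and for
$\sigma_1,\dots,\sigma_t\in\Gamma$ it acts by
$$
\sigma_1\cdots\sigma_t\,[1\dots r\sep b]\,\sigma_{t+2}\cdots
\ \longmapsto\
\sigma_1\cdots\sigma_t\,[a\sep b]\,\sigma_{t+2}\cdots .
$$
The right side is standard if and only if the left side is standard and
$\sigma_{t+2}\succeq\delta$. So the basis of $M_{t+1}(\delta)$ is mapped
bijectively onto the stated part of the basis of $M_t(\delta)$.
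\end{proof}

\section{Depth and Hilbert series}

All modules are finitely generated and graded, and depth refers to the
irrelevant maximal ideal of $R$. We write $H(M)$ for the Hilbert series
of $M$ in the variable $z$, and $\deg H(M)$ for its degree as a rational
function. In an exact sequence $0\to M'\to M\to M''\to0$ the depth lemma
\cite[1.2.9]{BH} and the additivity of $H$ give
\begin{equation}\label{ses}
\begin{aligned}
\depth M'&\ge\min\{\depth M,\ \depth M''+1\},\\
\deg H(M')&\le\max\{\deg H(M),\ \deg H(M'')\}.
\end{aligned}
\end{equation}
Gluing is handled by the familiar Mayer-Vietoris argument; compare
\cite[Section 5]{BV}.

\begin{Lemma}\label{glue}
Let $N_1,\dots,N_k$, $k\ge1$, be submodules of $M$ spanned by subsets of
one $K$-basis of $M$, and let $h,c$ be integers. Suppose that for every
nonempty $S\subset\{1,\dots,k\}$ the module $M_S=M/\sum_{i\in S}N_i$
satisfies $\depth M_S\ge h-|S|$ and $\deg H(M_S)\le c$. Then
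$C=M/\bigcap_iN_i$ satisfies $\depth C\ge h-1$ and $\deg H(C)\le c$.
\end{Lemma}

\begin{proof}
The case $k=1$ is trivial. For $k>1$ put $N=\bigcap_{i<k}N_i$ and
consider the exact sequence
$$
0\to C\to M/N\oplus M/N_k\to M/(N+N_k)\to0 .
$$
Comparing bases, we get $N+N_k=\bigcap_{i<k}(N_i+N_k)$. So the induction
hypothesis applies to $M/N$ and, with $h-1$ in place of $h$, to
$M/(N+N_k)$. Now use \eqref{ses}.
\end{proof}

Let $\delta=[a\sep b]$ have size $s\ge1$. A \emph{move} of $\delta$
either raises one index by $1$, provided the result is again a minor, or
deletes $a_s$ and $b_s$, provided $(a_s,b_s)=(m,n)$. A \emph{row move}
is one that raises a row index. The result of a move $i$ is denoted by
$\delta^i$. Any set $S$ of moves of $\delta$ can be carried out
simultaneously, and we call the resulting minor $\delta^S$. Finally we
set
$$
h(\delta)=\sum_{j=1}^s(m+n+1-a_j-b_j),\qquad w(\delta)=\sum_{j=1}^s w_j,
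$$
where $w_j=n$ if $b_j=j$, and $w_j=n+1-b_j$ otherwise. For the empty
minor $h=w=0$.

\begin{Lemma}\label{moves}
Let $\delta=[a\sep b]$ have size $s\ge1$, let $S$ be a nonempty set of
moves of $\delta$, and let $\gamma\in\MM$.
\begin{itemize}
\item[(a)] $I(\delta^S)=\sum_{i\in S}I(\delta^i)$.
\item[(b)] $\gamma\succ\delta$ if and only if $\gamma\succeq\delta^i$
for some move $i$.
\item[(c)] Suppose $a_s<m$. Then $\gamma$ is $\succeq\delta$ and has
rows different from $a$ if and only if $\gamma\succeq\delta^i$ for some
row move $i$.
\item[(d)] $h(\delta^S)=h(\delta)-|S|$ and $w(\delta^S)\ge w(\delta)-s$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By the definition of the order, $\gamma\succeq\delta^S$ holds
exactly when $\gamma\succeq\delta^i$ for all $i\in S$.

(b), (c) Only the existence of $i$ needs an argument. Let
$\gamma\succ\delta$. If $\gamma$ has size less than $s$, raise $a_s$ if
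$a_s<m$, and otherwise raise $b_s$ or delete both. If $\gamma$ has size
$s$, raise the last row index in which $\delta$ differs from $\gamma$
or, if the rows agree, the last such column index.

(d) Each move lowers $h$ by $1$. The $j$ with $b_j=j$ form an initial
segment $1,\dots,f$, where $0\le f\le s<n$. Among $b_1,\dots,b_f$ only
$b_f$ can be affected by a move, and then $w_f$ drops from $n$ to $n-f$.
Each of the $s-f$ terms $w_j$ with $j>f$ drops by at most $1$, a deleted
term being equal to $1$. The total loss is at most $s$.
\end{proof}

We first treat the exponent $0$. The statement on depth is the theorem
of Hochster and Eagon \cite{HE}, proved here as in \cite{DEP}.

\begin{Proposition}\label{start}
For every $\delta\in\MM$ we have
$$
\depth M_0(\delta)\ge h(\delta),\qquad \deg H(M_0(\delta))\le-w(\delta).
$$
\end{Proposition}

\begin{proof}
We use induction on $h(\delta)$. If $\delta$ is empty, then
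$M_0(\delta)=K$. Let $\delta$ have size $s\ge1$. Multiplication by
$\delta$ maps the basis \eqref{B} of $M_0(\delta)$ bijectively onto its
part with $\sigma_1=\delta$. So $\delta$ is a non-zerodivisor on
$M_0(\delta)$, and by \ref{moves}(b)
$$
C=M_0(\delta)/\delta M_0(\delta)=R\Big/\bigcap_i I(\delta^i),
$$
where $i$ runs through the moves of $\delta$. By \ref{moves}(a),(d) and
the induction hypothesis, Lemma \ref{glue} applies and yields
$\depth C\ge h(\delta)-1$ and $\deg H(C)\le s-w(\delta)$. It remains to
note that $\depth M_0(\delta)=\depth C+1$ and
$H(M_0(\delta))=H(C)/(1-z^s)$.
\end{proof}

The exchange of rows carries both bounds over to higher exponents.

\begin{Proposition}\label{step}
Let $\delta=[a\sep1\dots r]$ and $0\le t\le m-a_r$. Then
$$
\depth M_t(\delta)\ge h(\delta),\qquad \deg H(M_t(\delta))\le-rn .
$$
\end{Proposition}

\begin{proof}
Since $w(\delta)=rn$, the case $t=0$ is contained in Proposition
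\ref{start}. Assume the assertion for $t$ and all $a$ with $t\le m-a_r$,
and let $t+1\le m-a_r$. Then $a_r<m$, so Lemmas \ref{exchange} and
\ref{moves}(c) give an exact sequence
\begin{equation}\label{key}
0\to M_{t+1}(\delta)\to M_t(\delta)\to C\to0,\qquad
C=\pp^t\Big/\bigcap_i I(\delta^i)\pp^t,
\end{equation}
where $i$ runs through the row moves of $\delta$. For a nonempty set $S$
of row moves we have $\delta^S=[a'\sep1\dots r]$ with $a'_r\le a_r+1$.
Hence $t\le m-a'_r$, and the induction hypothesis covers $M_t(\delta^S)$
as well as $M_t(\delta)$. By \ref{moves}(a),(d) and Lemma \ref{glue},
$\depth C\ge h(\delta)-1$ and $\deg H(C)\le-rn$. Now apply \eqref{ses}
to \eqref{key}.
\end{proof}

\begin{Remark}
For $r=1$ there is only one row move, and \eqref{key} reads
$$
0\to M_{t+1}([a\sep1])\to M_t([a\sep1])\to M_t([a+1\sep1])\to0 .
$$
Here one sees directly that each increase of the exponent uses up one
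row of $X$.
\end{Remark}

\section{Cohen-Macaulay and Ulrich powers}

Write $\mu(M)$ for the minimal number of generators of a module $M$ and
$e(M)$ for its multiplicity. Every graded maximal Cohen-Macaulay
$R$-module satisfies $\mu(M)\le e(M)$; see Brennan, Herzog and Ulrich
\cite{BHU}. A nonzero graded ideal $J$ has dimension $d$ and
multiplicity $e(R)$, because $R$ is a domain. It is called a
\emph{Cohen-Macaulay ideal} if it is Cohen-Macaulay as a module, and an
\emph{Ulrich ideal} if in addition $\mu(J)=e(R)$.

\begin{Theorem}[Bruns, R\"omer, Wiebe]\label{CMUlrich}
For $t\ge1$ the ideal $\pp^t$ is Cohen-Macaulay exactly when $t\le m-r$,
and $\qq^t$ is Cohen-Macaulay exactly when $t\le n-r$. Moreover,
$\pp^{m-r}$ and $\qq^{n-r}$ are Ulrich ideals.
\end{Theorem}

\begin{proof}
Transposing $X$ interchanges $\pp$ and $\qq$, so we consider only $\pp$.
We have $M_t(\delta_0)=\pp^t$ and $h(\delta_0)=r(m+n-r)=d$. Thus
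Proposition \ref{step} shows that $\pp^t$ is Cohen-Macaulay for
$0\le t\le m-r$.

The ideal $\pp^{m-r}$ is generated in degree $r(m-r)$, and therefore
$$
H(\pp^{m-r})=\frac{z^{r(m-r)}\,Q(z)}{(1-z)^d}
$$
for a polynomial $Q$ with $Q(0)=\mu(\pp^{m-r})$ and $Q(1)=e(R)$. This
rational function has degree $\deg Q-rn$. By Proposition \ref{step} its
degree is at most $-rn$, so $Q$ is constant. Hence
$\mu(\pp^{m-r})=e(R)$, and $\pp^{m-r}$ is an Ulrich ideal.

The higher powers are excluded as in \cite{BRW}. By Lemma \ref{basis},
$\mu(\pp^t)$ is the number of chains
$\sigma_1\preceq\dots\preceq\sigma_t$ in $\Gamma$. This number increases
strictly with $t$: prefixing $\delta_0$ is injective, and it misses the
constant chains at the other elements of $\Gamma$, which exist since
$n>r$. For $t>m-r$ we get $\mu(\pp^t)>e(R)$, so $\pp^t$ is not
Cohen-Macaulay.
\end{proof}

The theorem answered a conjecture of Bruns and Guerrieri \cite{BrGu},
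who had settled the case $r=1$. As in \cite[Corollary 4.4]{BRW}, the
known divisor class group of $R$ turns it into a classification.

\begin{Corollary}
Up to isomorphism, the maximal Cohen-Macaulay $R$-modules of rank $1$
are $R$, $\pp,\dots,\pp^{m-r}$ and $\qq,\dots,\qq^{n-r}$.
\end{Corollary}

\begin{proof}
The domain $R$ is normal \cite[Theorem 1.10]{BC}, so such a module is
reflexive \cite[1.4.1]{BH}. By \cite[(8.4), (9.18)]{BV} every reflexive
module of rank $1$ is isomorphic to $\pp^t$ or $\qq^t$ for some $t\ge0$.
Theorem \ref{CMUlrich} and the case $t=0$ of its proof decide which of
these are Cohen-Macaulay.
\end{proof}

\end{document}
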